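# Bounded Fluctuations of the Long-range Directed Polymer

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the directed polymer on $\mathbb Z^d$ with steps of law $q(x)\asymp|x|^{-d-\alpha}$, for any $d\ge1$, any $\alpha>0$ and a general i.i.d. environment. We prove that throughout the very strong disorder regime, $\log Z_N-\mathbb E\log Z_N$ is tight and has bounded variance. The polymer makes one giant jump after a bounded number of steps. When $q$ is asymptotic to a power law, $Z_N$ is asymptotically a stable variable of index $d/(d+\alpha)$ with a random scale, and the destinations of the jump have Poisson–Dirichlet weights. In particular, the favorite region conjecture fails for these polymers.

## 1. Introduction

The directed polymer, introduced by Huse and Henley [8], is a random walk reweighted by a space-time random environment. Two central questions about its low temperature phase are how much the free energy fluctuates and where the path goes. They have been answered for some integrable models on $\mathbb Z$, where the fluctuations have order $N^{1/3}$ [17]. They have also been answered on trees, where the fluctuations have order one, the partition function is asymptotically stable with a random scale, and the Gibbs weights are Poisson–Dirichlet [7, 15, 2]. For non-integrable nearest-neighbor models there are strong localization results [4, 13] and sublinear variance bounds [1], but these do not give the order of the fluctuations.

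The long-range model was introduced by Comets [5]. Wei [18] extended much of the nearest-neighbor theory to it and found one marked difference. For $d=1$, $\alpha>1$ and Gaussian disorder, the polymer travels a distance at least of order $N/(\log N)^2$, because a single jump lets it choose among distant blocks of the environment. We show that this mechanism governs the whole low temperature phase, and makes the model on $\mathbb Z^d$ behave like the model on a tree.

### 1.1. Long-range directed polymer model

Let $|\cdot|$ be the sup norm on $\mathbb Z^d$. Fix $\alpha>0$ and put
$$\sigma=d+\alpha,\qquad \theta=\frac d{d+\alpha}.$$
Let $S$ be a random walk from $0$ with law $\mathbf P$, whose step distribution satisfies
$$C^{-1}(1+|x|)^{-\sigma}\le q(x)\le C(1+|x|)^{-\sigma},\qquad x\in\mathbb Z^d.\tag{1.1}$$
The environment $(\omega_{n,x})$ is i.i.d. with law $\mathbb P$. We fix $\beta>0$ and assume only that $\mathbb E|\omega_{1,0}|<\infty$ and $\lambda(\beta):=\log\mathbb Ee^{\beta\omega_{1,0}}<\infty$. The polymer measure is
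$$\frac{d\mathbf P_N^\omega}{d\mathbf P}(S)=\frac1{Z_N}\exp\Big(\beta\sum_{n=1}^N\omega_{n,S_n}\Big).$$
The sequence $\mathbb E\log Z_N$ is superadditive. Let $F(\beta)=\lim N^{-1}\mathbb E\log Z_N$ and $p(\beta)=F(\beta)-\lambda(\beta)\le0$. *Very strong disorder* means $p(\beta)<0$. *Weak disorder* means that $Z_Ne^{-N\lambda(\beta)}$ has a positive limit.

Wei [18] proved that $p(\beta)<0$ for all $\beta>0$ when $d=1$ and $\alpha\in(1,2]$. Junk and Lacoin [9] proved, when all exponential moments are finite, that a single critical point $\beta_c$ separates weak from very strong disorder. Bates [3] showed that under very strong disorder the endpoint distribution is asymptotically purely atomic, and that for a positive density of $N$ most of it lies in a set of bounded diameter. The *favorite region conjecture*, as formulated in [3], asserts that this density can be brought to one. For the fluctuations of $\log Z_N$, the concentration inequality of [14] (see [3]) gives the bound $O(\sqrt N)$.

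### 1.2. Main results

**Theorem 1.1.** *Assume (1.1) and $p(\beta)<0$. There are $c,C>0$ such that for all $N\ge1$ and $x\ge0$,*
$$\mathbb P(\log Z_N-\mathbb E\log Z_N\ge x)\le Ce^{-\theta x/2},\qquad \mathbb P(\log Z_N-\mathbb E\log Z_N\le -x)\le C\exp(-ce^{\theta x}).$$
*In particular $\sup_N\operatorname{Var}(\log Z_N)<\infty$.*

**Remark 1.2.** In weak disorder $\log Z_N-N\lambda(\beta)$ converges. So, under the assumptions of [9], the fluctuations of $\log Z_N$ are tight for every $\beta\ne\beta_c$.

Next we describe the path. Let $\tau$ be the first time at which $S$ makes its longest step.

**Theorem 1.3.** *Assume (1.1) and $p(\beta)<0$. Under $\mathbb E\mathbf P^\omega_N$, the variables $\tau$ and $\max_{n<\tau}|S_n|$ are tight, and with probability tending to one,*
$$|S_\tau|\ge 2^{N^{1/5}-2},\qquad \max_{\tau\le n\le N}|S_n-S_\tau|\le N^{-2}|S_\tau|.$$

Let $\mathcal S$ be the stable variable with $Ee^{-\mu\mathcal S}=e^{-\mu^\theta}$. Let $\mathsf V_1>\mathsf V_2>\cdots$ be the atoms of a Poisson process of intensity $x^{-1-\theta}dx$, divided by their sum. Their law is the Poisson–Dirichlet law $\mathrm{PD}(\theta,0)$ [16].

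**Theorem 1.4.** *Assume in addition that $q(x)\sim c_0\|x\|^{-\sigma}$ for some norm $\|\cdot\|$. Put $J=\lfloor\log N\rfloor$.*

(i) *We have $Z_N=e^{\mathbb E\log Z_N}\,\Theta_N\,\mathcal S_N$, where $\Theta_N$ is a function of the environment in $[1,J]\times[-J,J]^d$ and $\log\Theta_N$ is tight. The conditional law of $\mathcal S_N$ given this part of the environment converges in probability to the law of $\mathcal S$.*

(ii) *There are disjoint cubes $\mathsf Q_1,\mathsf Q_2,\dots$, depending on $N$ and $\omega$, with $\operatorname{diam}\mathsf Q_i\le\operatorname{dist}(0,\mathsf Q_i)/N$, such that*
$$\big(\mathbf P^\omega_N(S_n\in \mathsf Q_i\text{ for all }J\le n\le N)\big)_{i\ge1}\Rightarrow(\mathsf V_i)_{i\ge1}.$$
*For $i\neq j$, the ratio $\operatorname{dist}(0,\mathsf Q_i)/\operatorname{dist}(\mathsf Q_i,\mathsf Q_j)$ is tight.*

The index $\theta$ depends neither on $\beta$ nor on the law of the environment. Since the cubes move apart and $\sum_i\mathsf V_i=1$, we obtain the following.

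**Corollary 1.5.** *Under the assumptions of Theorem 1.4, for every $K$,*
$$\limsup_{N\to\infty}\mathbb E\sup_x\mathbf P_N^\omega(|S_N-x|\le K)\le E\mathsf V_1<1 .$$
*Hence the favorite region conjecture fails for these walks, in every dimension.*

**Remark 1.6.** We do not prove that $\Theta_N$ converges in law, and we have not optimized the exponent $1/5$. Unlike [18], we do not allow a general slowly varying factor in (1.1).

The proofs need the following regularity of the mean, uniform in $N$.

**Proposition 1.7.** *Assume (1.1) and $p(\beta)<0$. For every $\epsilon>0$ there is $C_\epsilon$ such that $\mathbb E\log Z_{N+l}-\mathbb E\log Z_N\le (F(\beta)+\epsilon)l+C_\epsilon$ for all $N,l\ge1$.*

### 1.3. Organization and strategy of the proof

The paths that jump at once to a distant cube and stay there contribute a sum of independent terms, similar to a LePage series [12]. This sum has fluctuations of order one. The difficulty is that the polymer could first make many jumps of increasing size, each adding fluctuations of its own.

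We show that the pieces of path that begin with a jump of size between $2^k$ and $2^{2k}$, and come before a larger jump, have relative contribution at most $k^{-3/4}$. This is summable over dyadic $k$. To prove it, we shorten a jump inside the piece, which makes the piece rare and heavy without changing its $\theta$-th moment. We then move the piece to just after the larger jump, where it can be attached at $k^{9/10}$ different scales.

Both operations require adding the fractional moments of many classes of paths, whereas subadditivity gives the opposite inequality. We separate the classes by inserting short, rare and very favorable loops, which we call *tags*. Proposition 1.7 pays for their length. The construction of tags borrows from Kesten's pattern argument [11] and from the repeated favorable blocks of Junk and Lacoin [9]. The sums $a_n(s)$ below come from Comets and Vargas [6].

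Section 2 collects the tools and Section 3 proves Proposition 1.7. Section 4 proves Theorems 1.1 and 1.3, and Section 5 proves Theorem 1.4.

## 2. Useful preliminary results

From now on (1.1) holds and $p(\beta)<0$. Put $\xi_{n,x}=e^{\beta\omega_{n,x}-F(\beta)}$, so that $\bar\xi:=\mathbb E\xi>1$. The weight of a path $(x_a,\dots,x_b)$ is $\prod_{n=a+1}^bq(x_n-x_{n-1})\xi_{n,x_n}$. Let $W(a,x;b,y)$ be the total weight of the paths from $(a,x)$ to $(b,y)$. Write $W_n(x)=W(0,0;n,x)$, $W_n(D)=\sum_{x\in D}W_n(x)$ and $W_n=W_n(\mathbb Z^d)=Z_ne^{-nF(\beta)}$. The numbers $m_n=\exp(\theta\,\mathbb E\log W_n)$ satisfy
$$m_nm_{n'}\le m_{n+n'}\le1,\qquad m_n=e^{-o(n)}.\tag{2.1}$$

A *free path* $(x_1,\dots,x_n)$ has weight $\xi_{1,x_1}\prod_{t=2}^nq(x_t-x_{t-1})\xi_{t,x_t}$. Let $L_n(D)$ be the total weight of the free paths of length $n$ contained in $D$.

The *scale* of a step $x$ is the least integer $j\ge0$ with $|x|\le2^j$. The scale of a path is the largest scale of its steps. A superscript $j$ on $W$ or $L$ restricts to paths of scale at most $j$. Let $Q_j=[0,2^j)^d$, and let $\mathcal D_j$ be the partition of $\mathbb Z^d$ into the *cells* $2^jz+Q_j$.

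We use the test functions $x^s$, $s\le 1$, and $\psi(x)=1-e^{-x}$. Such an $h$ is concave and increasing with $h(0)=0$. Hence it is subadditive, and $h(\lambda x)\ge\lambda h(x)$ for $\lambda\le1$. If $X$ and the $X_y$ all have the same law and are independent of weights $a_y\ge0$, Jensen's inequality gives
$$\mathbb Eh\Big(\sum a_yX_y\Big)\ge\mathbb Eh\Big(X\sum a_y\Big).\tag{2.2}$$
The quantity $\mathcal L(X)=-\log\mathbb Ee^{-X}$ is additive over independent variables, and
$$\tfrac12\min(1,\mathcal L(X))\le\mathbb E\psi(X)\le\mathcal L(X).\tag{2.3}$$
Finally, reversing time and reflecting space preserves the model. For example, $\sum_y\xi_{t,y}W(t,y;n,x)$ has the law of $W_{n-t}$ times an independent copy of $\xi$.

### 2.1. One long jump

For $n\ge1$ and $i\ge0$ define
$$\Psi^i_n(u)=\sum_{r\ge i}\mathcal L\big(2^{-\sigma r}L_n(Q_r)/u\big).$$
Since $\mathbb EL_n(Q_r)\le2^{rd}\bar\xi^n$, this function decreases continuously from $\infty$ to $0$. Define $u_n^i$ by $\Psi_n^i(u^i_n)=1$, and put $M^i_n=(u^i_n)^\theta$. It decreases in $i$.

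**Lemma 2.1.**

(i) *$\min(1,\Psi^i_n(u))\le2^dM^i_nu^{-\theta}$ for all $u$, and $\Psi_n^i(u)\ge2^{-d}M^i_nu^{-\theta}$ for $u\le u_n^i$.*

(ii) *$\mathbb P(W_n\le\epsilon u^0_n)\le C\exp(-c\epsilon^{-\theta})$. Consequently $M^0_n\le Cm_n\le C$.*

(iii) *For $i\ge r$, $2^{-rd}\,\mathbb E[L_n(Q_r)^\theta;L_n(Q_r)\ge2^{\sigma i}u^i_n]\le CM^i_n$. In particular $2^{-rd}\,\mathbb EL_n(Q_r)^\theta\le CM_n^0$.*

(iv) *$M^0_{n+1}\ge cM^0_n$.*

*Proof.* The cube $Q_{r+h}$ contains $2^{hd}$ disjoint copies of $Q_r$, so
$$\mathcal L(\mu L_n(Q_{r+h}))\ge2^{hd}\mathcal L(\mu L_n(Q_r)).\tag{2.4}$$
Hence $\Psi^i_n(2^{-\sigma}u)\ge2^d\Psi^i_n(u)$, which gives (i).

The cubes $2^re_1+Q_r$ are disjoint, and $W_n\ge c\sum_r2^{-\sigma r}L_n(2^re_1+Q_r)$. So $\mathbb P(W_n\le cu)\le e^{1-\Psi^0_n(u)}$, and (ii) follows from (i).

By (2.3) and (2.4),
$$1\ge\mathbb E\sum_{h\ge i}2^{(h-r)d}\psi\big(2^{-\sigma h}L_n(Q_r)/u^i_n\big).$$
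Keeping the $h$ for which the argument of $\psi$ lies in $[1,2^\sigma)$ gives (iii). Its second statement is the case $i=r$.

By (2.2), $\mathbb E\psi(\mu L_{n+1}(Q_r))\ge\mathbb E\min(1,q(0)\xi)\,\mathbb E\psi(\mu L_n(Q_r))$. Thus $\Psi^0_{n+1}(u_n^0)\ge c$, and (i) gives (iv). ∎

### 2.2. Fractional moments

For $s\in[\theta,1]$ let $b_n(s)=\mathbb EW_n^s$ and $a_n(s)=\sum_x\mathbb EW_n(x)^s$. Then $a_n\ge b_n$, the sequence $a_n$ is submultiplicative, and $b_n$ is supermultiplicative by (2.2). Put
$$\Lambda(s)=\lim_n n^{-1}\log b_n(s)=\sup_n n^{-1}\log b_n(s).$$
This function is convex and lower semicontinuous on $[\theta,1]$, hence continuous. It is nonnegative by (2.1), and $\Lambda(1)=\log\bar\xi>0$.

**Lemma 2.2.**

(i) *For $s>\theta$, $e^{n\Lambda(s)}\le a_n(s)\le C(s-\theta)^{-1}n^{\sigma+1}b_n(s)$, and $n^{-1}\log\mathbb EW_n(0)^s\to\Lambda(s)$.*

(ii) *$b_n(\theta)\le1$, so $\Lambda(\theta)=0$. Also $M^0_n\ge cn^{-C_0}$ for some $C_0$.*

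(iii) *$\mathbb E[W_\rho^\theta;\rho<\infty]\le1$ for every stopping time $\rho$ of the environment.*

*Proof.* (i) A path from $0$ to $x$ has a step of length at least $|x|/n$, whose probability is at most $Cn^\sigma q(x)$. Cutting at this step and reversing the second part,
$$\mathbb EW_n(x)^s\le Cn^\sigma q(x)^s\sum_{t=1}^nb_{t-1}b_{n-t}\le Cn^{\sigma+1}q(x)^sb_n.$$
This gives the upper bound on $a_n$, and the lower bound follows by submultiplicativity. It also shows that for $n\ge2$ some $|x|\le n^{C(s)}$ has $\mathbb EW_n(x)^s\ge n^{-C(s)}b_n$. Now use $W_{n+1}(0)\ge W_n(x)q(-x)\xi_{n+1,0}$.

(ii) Consider the paths of scale $j$ whose step $t+1$ has scale $j$. Their weight is at most $C2^{-\sigma j}W^j_t\hat L_{n-t}$. Here $\hat L_{n-t}$ is independent of $W^j_t$, and is the weight of the free paths of length $n-t$ and scale at most $j$ that start within distance $n2^j$ of $0$. By (2.2), $\mathbb E(W_t^j)^\theta\,\mathbb E\hat L_{n-t}^\theta\le\mathbb E\hat L_n^\theta$. The paths in $\hat L_n$ lie in a cube of side $Cn2^j$. Therefore
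$$b_n(\theta)\le Cn^{d+1}\sum_r2^{-rd}\,\mathbb EL_n(Q_r)^\theta\le Cn^{d+2}M_n^0+e^{-n},$$
where we used Lemma 2.1(iii) for $r\le Cn$ and the first moment for larger $r$. So the supermultiplicative sequence $b_n(\theta)$ grows at most polynomially, which forces $b_n(\theta)\le1$.

Next take $s=\theta+1/n$. By (i), $b_n(s)\ge cn^{-\sigma-2}$. Splitting at $W_n=e^{An}$ gives $b_n(s)\le e^Ab_n(\theta)+\bar\xi^ne^{-A(1-s)n}$. With $A$ large this bounds $b_n(\theta)$, and hence $M_n^0$, from below by a power of $n$.

(iii) The variable $\mathsf G=\sum_{n\ge0}e^{-\delta n}W_n$ has a finite $\theta$-th moment. Restarting at time $\rho$ and using (2.2), we get $\mathbb E\mathsf G^\theta\ge\mathbb E[e^{-\theta\delta\rho}W_\rho^\theta;\rho<\infty]\,\mathbb E\mathsf G^\theta$. Let $\delta\to0$. ∎

### 2.3. Tags

A *tag* of length $\ell$, width $K$, gain $U$ and probability $\pi$ is an event of probability $\pi$ with two properties. It depends only on the environment in the tube $(0,\ell]\times[-K,K]^d$, and on it the paths from $(0,0)$ to $(\ell,0)$ inside the tube have total weight at least $U$. We translate tags in space and time.

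**Proposition 2.3.** *Given $A,\epsilon>0$, there are $K,C$ such that for every large $k$ there is a tag of width $K$ with $\ell\le C\log k$, $\pi\le k^{-A}$ and $\pi U^\theta\ge k^{-\epsilon}$.*

*Proof.* If $\Lambda(s)>0$, then
$$\mathbb P(W_{n_0}(0)\ge u)>u^{-s}\quad\text{for some }n_0\text{ and }u>1.\tag{2.5}$$
Otherwise $\mathbb EW_n(0)^{s'}$ would be bounded for each $s'<s$, and Lemma 2.2(i) would give $\Lambda(s)=0$.

After decreasing $u$ slightly, (2.5) holds for paths confined to some tube. The probability of this event is at most $u^{-\theta}<1$. Repeat the event in consecutive time intervals until its probability $\pi$ falls below $k^{-A}$. The result is a tag with $\pi U^\theta\ge\pi^{1-\theta/s}$. It therefore suffices to prove that $\Lambda(s)>0$ for all $s>\theta$.

Suppose instead that $\Lambda$ vanishes exactly on $[\theta,s_*]$ with $s_*>\theta$. Then $s_*<1$. Let $n$ and $A'$ be large. Repeating the event (2.5) for an exponent slightly above $s_*$, we find $\ell=O(\log n)$ with
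$$\mathbb E[W_\ell(0)^{s_*};W_\ell(0)\ge n^{A'}]\ge n^{-\theta/2}.\tag{2.6}$$
Call the window $(t,t+\ell]$ *marked* for a path $\gamma$ if $W(t,\gamma_t;t+\ell,\gamma_{t+\ell})\ge n^{A'}$.

Fix $s\in(\theta,s_*)$. The weight of the paths of length $n$ with a marked window has $s$-th moment at most
$$\sum_ta_t(s)\,n^{-A'(s_*-s)}a_\ell(s_*)\le n^{C-A'(s_*-s)},$$
with $C$ independent of $A'$. On the other hand $b_n(s)\ge n^{-C}$. So for $A'$ large, the weight $W^\circ$ of the paths with no marked window satisfies $\mathbb E(W^\circ)^{s_*}\ge n^{-C'}$.

Fix $p$. There are $\binom{n+p}p$ families $I$ of $p$ disjoint windows in $(0,n+p\ell]$. Let $W^I$ be the weight of the paths for which the windows of $I$ are marked and every marked window meets one of them. Insert loops into the paths counted by $W^\circ$. By (2.2) and (2.6), $\mathbb E(W^I)^{s_*}\ge n^{-C'-p\theta/2}$. A path is counted in at most $(2p\ell)^p$ of the $W^I$. By concavity,
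$$1\ge b_{n+p\ell}(s_*)\ge\Big[\binom{n+p}p(2p\ell)^{-p}\Big]^{s_*}n^{-C'-p\theta/2}.$$
This is false for $p>2C'/\theta$ and large $n$. ∎

The next lemma explains how tags separate classes of paths.

**Lemma 2.4.** *Let $X=\sum_{\mathbf y}X(\mathbf y)$ be a countable sum of nonnegative variables. For each $\mathbf y$, let $E_1(\mathbf y),\dots,E_p(\mathbf y)$ be independent events of probability $\pi$, independent of the family $X(\cdot)$, and let $E(\mathbf y)$ be their intersection. Let $V,V',V''\ge0$ satisfy:*

- *$V''\ge U^p\sum_{\mathbf y}X(\mathbf y)\mathbf 1_{E(\mathbf y)}$;*
- *for each $\mathbf y$, $V'\le\sum_{a\le p}V_a(\mathbf y)$, where $0\le V_a(\mathbf y)\le V$ and $E_a(\mathbf y)$ is independent of $(V_a(\mathbf y),X(\cdot))$.*

*Then, for $h$ concave and increasing with $h(0)=0$,*
$$\mathbb E[h(V'+V'')-h(V')]\ge\pi^p\,\mathbb Eh(U^pX)-p\pi\,\mathbb Eh(V).$$

*Proof.* By concavity, the increment is at least
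$$\sum_{\mathbf y}\frac{X(\mathbf y)}X\mathbf 1_{E(\mathbf y)}\,[h(U^pX)-h(V')].$$
Also $\mathbf 1_{E(\mathbf y)}h(V')\le\sum_a\mathbf 1_{E_a(\mathbf y)}h(V_a(\mathbf y))$. Take expectations. ∎

## 3. Proof of Proposition 1.7

**Lemma 3.1.** *$\kappa:=\lim_{s\downarrow\theta}\Lambda(s)/(s-\theta)=0$.*

*Proof.* Let $\tilde{\mathbb E}$ denote the integral $\mathbb E\sum_\gamma w(\gamma)(\cdot)$, where $w(\gamma)$ is the weight of the path $\gamma$. Write $W^{a,b}=W(a,\gamma_a;b,\gamma_b)$. For $s\in(\theta,1)$ let $\mathbb Q$ be the probability measure on pairs $(\omega,\gamma)$ with density $(W^{0,N})^{s-1}/a_N(s)$ with respect to $\tilde{\mathbb E}$. For $t<N$ put
$$\check W(z)=\sum_yW(t,y;N,z),\qquad A_t=\frac{W_t}{W^{0,t}},\qquad B_t=\frac{\check W(\gamma_N)}{W^{t,N}}.$$
Since $W^{0,N}\ge W^{0,t}W^{t,N}$, translation invariance gives
$$\mathbb Q[(A_tB_t)^{s-1}]\le b_t(s)\,\mathbb E\check W(0)^s/a_N(s).$$
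Now $W_N(z)$ equals $W_t\check W(z)$ times an average of the factors $q(y-x)$ for step $t+1$. Jensen's inequality and translation invariance therefore give $a_N(s)\ge b_t(s)\,\mathbb E\check W(0)^s\sum_xq(x)^s$. Thus
$$\mathbb Q[(A_tB_t)^{s-1}]\le\Big(\sum_xq(x)^s\Big)^{-1}\le C(s-\theta).\tag{3.1}$$
Suppose $\kappa>0$. We contradict (3.1) by finding $C_*$ such that, for every $s$ near $\theta$, some $N$ and $t$ satisfy $\mathbb Q(A_tB_t\le C_*)\ge1/2$.

*Step 1: the weight grows steadily along $\gamma$.* Cut $(0,N]$ into blocks of length $n$. For a block $(a,b]$ let
$$V=\log W^{a,b},\qquad Y=\sum_{a<t\le b}\big(-\log q(\gamma_t-\gamma_{t-1})+\log^-\xi_{t,\gamma_t}\big).$$
With $\delta_0=(1-\theta)/2$ we have $\tilde{\mathbb E}e^{\delta_0Y}<\infty$.

Fix a small $\eta>0$. Choose $\delta<\delta_0$, and then $s'\in(\theta,\theta+\delta_0)$, such that $\Lambda(s'+\delta)<\delta(\kappa+\eta)$ and $\Lambda(s')<\eta\delta$. Choose $n$ with
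$$a_n(s')+e^{-\delta(\kappa+\eta)n}a_n(s'+\delta)<e^{\eta\delta n}.$$
Put $R=(V-(\kappa+\eta)n)^++(Y-V^-/\delta_0-H)^+$. For $H\ge0$ we have $e^{(s'-1)V+\delta R}\le e^{(s'-1)V}+e^{\delta_0Y}$. By dominated convergence we can fix $H$ so that, for a single block, $\tilde{\mathbb E}e^{(s'-1)V+\delta R}\le e^{\eta\delta n}$. None of these choices depends on $s$.

Let $\theta<s\le s'$ and $V_*=\log W^{0,N}\ge\sum_iV_i$. The blocks factorize under $\tilde{\mathbb E}$, and $a_N(s)\ge1$. So Jensen's inequality gives
$$\mathbb Q\Big[(1-s)V_*-(1-s')\sum_iV_i+\delta\sum_iR_i\Big]\le\eta\delta N.$$
By convexity, $\mathbb Q[V_*]=\partial_s\log a_N(s)\ge(\kappa-\eta)N$ for large $N$. As $1-s'\ge\delta$, it follows that $\mathbb Q[\sum V_i]\ge(\kappa-2\eta)N$ and $\mathbb Q[\sum R_i]\le\eta N$. Hence
$$\mathbb Q\Big[\sum_iR_i'\Big]\le C\eta N,\qquad\text{where } R'=(\kappa n-V)^++(Y-H)^+,$$
and $C$ depends only on $\theta$.

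Take $\eta$ small and apply the Hardy–Littlewood maximal inequality to the sequence $(R_i')$. We find a block boundary $t$ such that, with $\mathbb Q$-probability at least $3/4$, every run of blocks that starts or ends at $t$ has average $R'$ at most $\kappa n/2$. Any stretch of $\gamma$ inside block $i$ has weight at least $e^{-Y_i}$, with or without its last factor $\xi$. So on this event, with $c$ independent of $s$,
$$W^{r,t}\ge ce^{\kappa(t-r)/2}\ \ (r\le t),\qquad W^{t,r-1}q(\gamma_r-\gamma_{r-1})\ge ce^{\kappa(r-t)/2}\ \ (r>t).\tag{3.2}$$

*Step 2: paths that leave $\gamma$.* Decompose the paths in $W_t$ at their last common site with $\gamma$, and those in $\check W(\gamma_N)$ at their first common site after time $t$. On the event (3.2) this gives
$$A_t+B_t\le C\sum_re^{-\kappa|t-r|/2}O_r.$$
Here $O_r$ is the forward or reversed partition function between $(r,\gamma_r)$ and time $t$, restricted to paths that collect no weight $\xi$ on $\gamma$.

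Given $\gamma$ and the environment on $\gamma$, the remaining environment has a decreasing density with respect to $\mathbb P$. By Harris' inequality and Lemma 2.2(ii), $\mathbb Q[O_r^\theta]\le1$. Markov's inequality now gives $C_*$. ∎

*Proof of Proposition 1.7.* Let $\Sigma_R=\sum_{t\le N}\log^+(|S_t-S_{t-1}|/R)$. We first show that for every $\epsilon>0$ there is $R$ with
$$\limsup_N N^{-1}\,\mathbb E\mathbf E^\omega_N[\Sigma_R]\le\epsilon.\tag{3.3}$$
Fix $s\in(\theta,1)$, and define $\tilde W_N$ by replacing $q(x)$ with $\tilde q(x)=q(x)\max(1,|x|/R)^{s-\theta}$. The number $\epsilon_R=\mathbb E\xi^s\sum_{|x|>R}\tilde q(x)^s$ tends to $0$ as $R\to\infty$. Cutting paths at their steps longer than $R$,
$$\sum_Ne^{-2\Lambda(s)N}\mathbb E\tilde W_N^s\le\sum_{p\ge0}\epsilon_R^p\Big(\sum_ne^{-2\Lambda(s)n}a_n(s)\Big)^{p+1}.$$
This is finite for large $R$, because $\Lambda(s)>0$. By Jensen's inequality, $(s-\theta)\mathbf E^\omega_N[\Sigma_R]\le\log(\tilde W_N/W_N)$. So the left side of (3.3) is at most $2\Lambda(s)/(s(s-\theta))$, and Lemma 3.1 gives (3.3).

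Now replace the time slices in $(t,t+n]$ by one independent slice $\xi'$. The new partition function has the law of $W_{N-n+1}$, and its ratio to $W_N$ is
$$\mathbf E^\omega_N\Big[\frac{q(S_{t+n}-S_t)\,\xi'_{S_{t+n}}}{W(t,S_t;t+n,S_{t+n})}\Big].$$
Take logarithms, apply Jensen's inequality, and average over the $k=\lfloor N/n\rfloor$ consecutive blocks. The product of the denominators is at most $W_{kn}$, and $\mathbb E\log W_{kn}\le0$. With (3.3),
$$\limsup_N\,(\mathbb E\log W_N-\mathbb E\log W_{N-n+1})\le C\log(nR)+C\epsilon n.$$
For large $n$ the right side is at most $2C\epsilon(n-1)$. Iterate this bound, and use $\mathbb E\log W_{N+1}\le\mathbb E\log W_N+\log\bar\xi$ for the boundedly many remaining steps. ∎

## 4. Proof of Theorem 1.1 and Theorem 1.3

### 4.1. Paths of small scale

**Lemma 4.1.** *Fix $A,\epsilon>0$. For large $T$, any family of at most $T^A$ disjoint sets $D$, and any $v>0$,*
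$$\sum_{t\le T}\sum_D\mathbb P(W_t(D)\ge v)\le T^\epsilon v^{-\theta}.$$

*Proof.* By Proposition 2.3, take a tag with $\ell\le C\log T$ and $\pi U^\theta\ge T^{-\epsilon/2}$, with $\pi\le T^{-A}$ so small that $(\pi U)^\theta\ge T^{A+1}$. Let $\nu_t$ be the number of sets with $W_t(D)\ge v$, and put
$$X_t=\sum_{D:\,W_t(D)\ge v}\ \sum_{y\in D}\frac{W_t(y)}{W_t(D)}\mathbf 1\{\text{the tag occurs at }(t,y)\}.$$
Then $W_{t+\ell}\ge vUX_t$. Let $\mathbb E_t$ be conditional expectation given the environment up to time $t$. Tags at distance more than $2K$ are independent, so $\mathbb E_tX_t=\pi\nu_t\le1$ and $\mathbb E_tX_t^2\le C\pi\nu_t$. By Hölder's inequality, $\mathbb E_t[X_t^\theta;X_t\ge\pi/2]\ge c\pi\nu_t$.

Restrict $t\le T$ to one residue class modulo $\ell$, and let $\rho$ be the first time $t+\ell$ with $X_t\ge\pi/2$. Lemma 2.2(iii) gives
$$c\pi(vU)^\theta\sum_t\mathbb E[\nu_t;\rho>t]\le1,\qquad\mathbb P(\rho<\infty)\le(vU\pi/2)^{-\theta}.$$
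Hence $\sum_t\mathbb E\nu_t\le CT^{\epsilon/2}v^{-\theta}$. Sum over the residue classes. ∎

**Lemma 4.2.** *For large $j$ and $s=\theta-1/j$, we have $\sum_x\mathbb EW^j_n(x)^s\le j^4\,2^{-\lfloor n/j^4\rfloor}$ for all $n$.*

*Proof.* Call the sum $a^j_n$, and let $T=j^4$. For $i\le j$ put $b^i_t=\sum_{D\in\mathcal D_i}\mathbb EW^i_t(D)^s$. For $t\le T$ at most $(CT)^d$ cells contribute. Summing Lemma 4.1 over dyadic $v\ge T^{-C}$ gives $\sum_{t\le T}b^i_t\le CjT^\epsilon$.

Cut a path of scale $i$ at a step of scale $i$. This step joins equal or adjacent cells of $\mathcal D_i$. Summing over these cells and over the endpoint, and reversing the second part,
$$a^j_n\le C\sum_{i\le j}2^{i(d-\sigma s)}\sum_{t=1}^nb^i_{t-1}b^i_{n-t}.$$
Here $2^{i(d-\sigma s)}\le2^\sigma$. So $\sum_{n=1}^Ta_n^j\le Cj^3T^{2\epsilon}\le T/2$ if $\epsilon<1/8$. Thus $a^j_n\le1/2$ for some $n\le T$, and submultiplicativity finishes the proof. ∎

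### 4.2. Raising a piece of path

Let $j^-=j-\lceil20\log_2j\rceil$. Let $L^j_n(D,D')$ be the weight of the free paths of scale at most $j$ that start in $D$ and end in $D'$. For a constant $B$ to be chosen later, define
$$y_j(n)=\sum_{D'\in\mathcal D_{j^-}}\mathbb E\min\big(2^{-\sigma j}L^j_n(Q_j,D'),\,j^B\big)^\theta,\qquad1\le n\le j^6.$$
This measures the pieces that are entered by a jump of scale $j$ and are not much heavier than that jump requires. We compare it with cubes that are very heavy for their size. With $g(i)=\lceil i^{9/10}\rceil$, let
$$\phi_i(n)=2^{-id}\,\mathbb E\big[L_n(Q_i)^\theta;\,L_n(Q_i)\ge2^{\sigma(i+2g(i))}\big],\qquad1\le n\le i^7.$$
All sequences are extended by zero outside their ranges, and $*$ denotes convolution in the length. By Lemma 2.1(ii) and (iii), for large $i$,
$$\phi_i(n)\le CM_n^{i+g(i)}\le C.\tag{4.1}$$

**Proposition 4.3.** *Fix $\epsilon>0$ and $B$. For large $k$ there are $\ell\le C_\epsilon\log k$ and a set $I_k\subset[k/2,3k]$ of at most $3k^{1/10}$ integers such that*
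$$\sum_{k<j\le2k}y_j(n)\le k^\epsilon\sum_{i\in I_k}\big(\phi_i(n)+\phi_i(n+4\ell)\big)+k^{C-\theta B},$$
*where $C$ does not depend on $B$.*

*Proof.* Let $G=g(3k)$ and $I_k=G\mathbb Z\cap[k/2,3k]$. At most $k^C$ cells $D'$ contribute to $y_j(n)$. Up to an error $k^{C-\theta B}$, it is therefore bounded by a constant times the sum of the quantities
$$2^{-jd}v^\theta\sum_{D'}\mathbb E\psi\big(L^j_n(Q_j,D')/v\big)\tag{4.2}$$
over dyadic $v\in2^{\sigma j}[j^{-B},j^B]$. Put $\Xi(i,n,v)=2^{-id}v^\theta\,\mathbb E\psi(L_n(Q_i)/v)$. We split the paths in (4.2) into $O(\log^2k)$ classes, and bound each class by a term $\Xi$.

*Paths of scale at most $j-10G$.* Take $i\in I_k\cap[j-8G,j-7G)$. Each such path lies in one of $C2^{(j-i)d}$ fixed translates of $Q_i$, and each translate meets at most $2^d$ cells $D'$. So this class contributes at most $C\Xi(i,n,v)$.

*The other paths.* Let $\nu(h)$ be the number of steps of scale greater than $h$. We have $1\le\nu(h)\le n$ for $h\le j-10G$. So some $h=j-10Gp$ with $1\le p\le\log_2n+1$ satisfies $\nu(h-10G)\le2\nu(h)$. It thus suffices to fix such an $h$ and a power $\nu$ of two, and to treat the paths with
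$$\nu(h)\ge\nu,\qquad\nu(h-10G)\le4\nu.$$
Write $L(D,D')$ for their weight. Write $L_{t,r}(D,D')$ for the part in which the step $x_t-x_{t-1}$ has scale $r\in(h,j]$. Since $L_{t,r}\le L$ and $\sum L_{t,r}\ge\nu L$,
$$\nu\,\psi(L/v)\le\sum_{t,r}\psi(L_{t,r}/v).\tag{4.3}$$

We now shorten this step. Let $\Delta_r=2^{r-5G+1}e_1+Q_{r-5G}$. For a *label* $\lambda=(D,D',t,r)$, let $X_\lambda$ be the weight of the free paths from $D$ to $D'$ with the following properties: the scale is at most $j$, $x_t-x_{t-1}\in\Delta_r$, and on each side of this step at most $4\nu$ steps have scale above $h-10G$.

Cover $\{|x|\le2^r\}$ by $C2^{5Gd}$ translates of $\Delta_r$. For each translate, shift the environment from time $t$ on by the corresponding vector. A shifted cell $D'$ is covered by $2^d$ cells. With $v'=2^{5G\sigma}v$, subadditivity gives
$$\sum_{D'}\mathbb E\psi(L_{t,r}(D,D')/v)\le C2^{5Gd}\sum_{D'}\mathbb E\psi(X_\lambda/v').\tag{4.4}$$

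Let $Q$ be a dyadic cube whose side is a large constant multiple of $k^62^j$, up to a factor $2$. Let $D$ range over the cells of $\mathcal D_j$ in its central half. There are at most $k^C$ labels with $X_\lambda\neq0$. Take a tag with $\pi\le k^{-C}$ and $\pi U^\theta\ge k^{-\epsilon/8}$.

Let $\mathcal P$ be the set of free paths in $Q$ of length $n+4\ell$ with at most $8\nu+1$ steps of scale above $h-10G$, and let $V$ be their total weight. Inserting loops of length $\ell$ and width $K$ at the four points $\mathbf y=(x_1,x_{t-1},x_t,x_n)$ turns a path counted in $X_\lambda$ into a path of $\mathcal P$. Say that a path of $\mathcal P$ *carries* $\lambda$ if it visits all four tubes for some $\mathbf y$ allowed by $\lambda$. Let $V_\lambda$ be the weight of these paths.

A path carries at most $C\nu\ell^5$ labels. Indeed, its positions in the first and last windows leave $C\ell$ choices for each of $D$ and $D'$. The two middle windows must span one of its steps of scale above $h-10G$, which leaves $C\nu\ell$ choices for $t$. Its positions in those windows then leave $C\ell^2$ choices for $r$. So for $f(x)=\psi(x/(U^4v'))$, concavity gives
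$$\sum_\lambda[f(V)-f(V-V_\lambda)]\le\sum_\lambda\frac{V_\lambda}Vf(V)\le C\nu\ell^5f(V).$$

Apply Lemma 2.4 with $p=4$, $V''=V_\lambda$ and $V'=V-V_\lambda$. Here $X_\lambda$ is computed from the slices outside the four windows, and $V_a(\mathbf y)$ is the weight of the paths of $\mathcal P$ that avoid the $a$-th tube. Summing over $\lambda$,
$$\pi^4\sum_\lambda\mathbb E\psi(X_\lambda/v')\le C\nu\ell^5\,\mathbb E\psi\big(L_{n+4\ell}(Q)/(U^4v')\big).\tag{4.5}$$

Take $i\in I_k\cap[j+G,j+2G)$. By Lemma 2.1, $\mathbb E\psi(L_{n+4\ell}(Q_i)/(U^4v'))<1/2$. So by (2.3) and (2.4), the expectation on the right of (4.5) is at most $2|Q|2^{-id}$ times the one for $Q_i$. There are at least $c|Q|2^{-jd}$ cells $D$. Combining (4.3)–(4.5), the factor $\nu$ cancels, and the class contributes to (4.2) at most
$$C\ell^5(\pi U^\theta)^{-4}\,\Xi(i,n+4\ell,U^4v').$$

In both cases the last argument of $\Xi$ is at least $v_i:=2^{\sigma(i+5G/2)}$. For a given $i$, it falls in any one dyadic interval for $O(\log^3k)$ choices of $j$, $v$ and class. Finally,
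$$\sum_{v\ge v_i\text{ dyadic}}v^\theta\psi(x/v)\le Cx^\theta\min(1,x/v_i)^{1-\theta}.$$
Hence $\sum_{v\ge v_i}\Xi(i,n,v)\le C\phi_i(n)+C2^{-cG}$ by Lemma 2.1, and the proposition follows. ∎

### 4.3. Moving the piece past the larger jump

**Proposition 4.4.** *Fix $\epsilon>0$. For large $i$ there is $\ell\le C_\epsilon\log i$ such that for all $i'\ge i+g(i)$ and all $N$,*
$$(\phi_i*M^{i'})(N)\le i^{\epsilon-9/10}M^{i'}_{N+\ell}.$$

*Proof.* Write $g=g(i)$, and omit the superscript $i'$. Define $u$ by $u^\theta=g\sum_t\phi_i(t)M_{N-t}$. We may assume $u>0$. By (4.1), the terms with $u_{N-t}<2^{-g}u$ contribute less than half of this sum. We discard these $t$.

Call the cubes $z+2^{i+2}x+Q_i$, $x\in\mathbb Z^d$, *red*, where $z$ is uniform in $Q_{i+2}$ and independent of everything else. Call a site *blue* if its distance from the red cubes exceeds $2^i$.

*Step 1: a fixed length $t$.* For a blue site $y$, list the red cubes by distance from $y$, and let $L^{(a)}$ be the value of $L_t$ on the $a$-th. For a small constant $c$ put
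$$\zeta(y)=c\max_{a\le c2^{gd}}(2^{id}a)^{-1/\theta}L^{(a)}\mathbf 1\{L^{(a)}\ge2^{\sigma(i+2g)}\}.$$
This is a lower bound for the weight of staying in one red cube up to time $t$ and then stepping to $y$. It depends only on sites within distance $2^{i+g}$ of $y$, and its law does not depend on $y$ or $z$.

Each indicator equals one with probability at most $C2^{-2gd}$. So with probability at least $1/2$ all the other indicators vanish. Summing $1/a$, we get
$$\mathbb E\zeta^\theta\ge cg\,\phi_i(t),\qquad\text{and}\qquad\zeta\in\{0\}\cup[2^g,\infty).\tag{4.6}$$

For $r\ge i'$, let $f(y)$ be the weight of the free paths in $Q_r$ on the times $t+1,\dots,N$ that start at $y$. Put $X_{t,r}=\sum_{y\text{ blue}}\zeta(y)f(y)$ and $\mu_r=2^{-\sigma r}/u$. We claim that
$$\sum_{r\ge i'}\mathbb E\psi(\mu_rX_{t,r})\ge cg\,\phi_i(t)M_{N-t}\,u^{-\theta}.\tag{4.7}$$

Keep only the cells of $\mathcal D_{i'}$ in a random one of the $3^d$ classes modulo $3\cdot2^{i'}$. Given $z$, the fields $\zeta$ on different kept cells are independent. By Jensen's inequality we may replace $\zeta$ on each such cell $D$ by a single copy $\zeta_D$. Each site is blue and kept with probability at least $c$. Hence
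$$\mathbb E\psi(\mu_rX_{t,r})\ge c\,\mathbb E\psi(\mu_rX'),\qquad X'=\sum_{D\in\mathcal D_{i'}}\zeta_Df(D),$$
where the $\zeta_D$ are i.i.d. and $f(D)=\sum_{y\in D}f(y)$.

For $h\ge0$ let $p_h$ be the probability that $\zeta u_{N-t}/u\in[2^{\sigma h},2^{\sigma(h+1)})$. By (4.6), these events cover $\{\zeta>0\}$. For $h\le r-i'$ let
$$Y_h=\sum_{Q'\in\mathcal D_{r-h},\ Q'\subset Q_r}\psi\big(2^{-\sigma(r-h)}L_{N-t}(Q')/u_{N-t}\big),$$
computed on the times after $t$. By subadditivity, $-\log\mathbb E[e^{-\mu_rX'}\mid f]\ge\sum_hp_hY_h$. Since $\sum p_h\le1$, Hölder's inequality gives
$$\mathcal L(\mu_rX')\ge\sum_hp_h\mathcal L(Y_h)\ge\tfrac12\sum_hp_h\mathbb EY_h.$$
The last step uses that $Y_h$ is a sum of independent terms bounded by $1$.

Summing over $r$ and using $\Psi_{N-t}(u_{N-t})=1$, we obtain at least $\frac14\sum_hp_h2^{hd}\ge c\,\mathbb E\zeta^\theta M_{N-t}u^{-\theta}$. As $g\phi_i(t)M_{N-t}\le u^\theta$, (2.3) and (4.6) give (4.7).

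*Step 2: the sum over $t$.* Take a tag with $\pi\le i^{-7}$ and $\pi U^\theta\ge i^{-\epsilon/2}$. Let $Q$ be a translate of $Q_{r+2}$ that contains the $2^r$-neighborhood of $Q_r$. Let $V_t$ be the weight of the free paths of length $N+\ell$ in $Q$ that stay in a red cube up to time $t$ and are at a blue site at time $t+1$. These classes are disjoint.

Restrict $t$ to a residue class modulo $\ell+1$. Then $V_{>t}=\sum_{t'>t}V_{t'}$ does not depend on the tags at $(t+1,y)$ for blue $y$. Given $z$, apply Lemma 2.4 with $p=1$, $V'=V_{>t}$, $V''=V_t$ and $V=L_{N+\ell}(Q)$. The increments telescope. Summing over the residue classes,
$$\pi\sum_t\mathbb E\psi(\mu_rX_{t,r})\le2(\ell+1)\,\mathbb E\psi\big(\mu_rL_{N+\ell}(Q_{r+2})/U\big).$$
Sum over $r$ and use (4.7). This gives $\Psi_{N+\ell}(4^{-\sigma}Uu)\ge c\pi/\ell$. By Lemma 2.1(i), $M_{N+\ell}\ge c\pi U^\theta u^\theta/\ell$, which proves the proposition. ∎

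### 4.4. End of the proof of Theorem 1.1 and Theorem 1.3

*Step 1: expansion by scales.* Let $\Gamma\ge1$ and $\mathcal E_n=\{\max_{t\le n}W_t\le\Gamma\}$. By Lemma 2.2(iii), $\mathbb P(\mathcal E_N^c)\le\Gamma^{-\theta}$. Constants below do not depend on $\Gamma$. Put $\dot W^j=W^j-W^{j-1}$ and
$$z_j(n)=\sum_{D\in\mathcal D_j}\mathbb E[W^j_n(D)^\theta;\mathcal E_n],\qquad\dot z_j(n)=\sum_{D\in\mathcal D_{j^-}}\mathbb E[\dot W^j_n(D)^\theta;\mathcal E_n].$$
Then $z_j\le z_{j-1}+\dot z_j$.

Cut a path of scale $j$ at its first step of scale $j$, and specify the time and the cells involved. Each term is at most $CXY$. Here $X=W^{j-1}_t(D)$, and $Y$ is an independent translate of some $2^{-\sigma j}L^j_{n-t}(Q_j,D')$. On $\mathcal E_n$ the total weight is at most $\Gamma$, and
$$\min(\Gamma,XY)\le X\min(Y,j^B)+\Gamma j^{-B}Y.$$
For $n\le j^6$ there are at most $j^C$ terms, and $\mathbb EY^\theta\le j^C$ by Lemma 2.1. So for these $n$,
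$$\dot z_j(n)\le C(z_{j-1}*y_j)(n)+\Gamma^\theta j^{C-\theta B}.\tag{4.8}$$

For $n\ge j^5$, Lemma 4.2 bounds both $z_j(n)$ and $\dot z_j(n)$ by $C\Gamma^\theta e^{-cn^{1/5}}$. Fix $B$ large, and put
$$\bar y_j(n)=Cy_j(n)+j^{-2}n^{-C_0-4},\qquad n\ge1.$$
Let $j_0$ be a large power of two. By Lemma 4.2, $z_{j_0}(n)\le\bar z_{j_0}(n):=C\Gamma^\theta e^{-cn}$. Define $\bar z_j=\bar z_{j-1}+\bar z_{j-1}*\bar y_j$ for $j>j_0$. By induction,
$$z_j\le\bar z_j,\qquad\dot z_j\le\bar z_{j-1}*\bar y_j.\tag{4.9}$$

*Step 2: the expansion converges.* Apply Propositions 4.3 and 4.4 with $\epsilon=1/100$. For a small $\eta>0$, let $w(l)=e^{-\eta l}$ for $l\ge0$ and $w(l)=(1+|l|)^{-C_0-2}$ for $l<0$. Put
$$\bar M^i(N)=\sum_{n\ge1}w(n-N)M^i_n.$$
For $l\ge0$,
$$\bar M^i(N+l)\le e^{\eta l}\bar M^i(N),\qquad\bar M^i(N-l)\le(1+l)^{C_0+2}\bar M^i(N).\tag{4.10}$$
By (2.1) and Lemmas 2.1 and 2.2, $m_{N-l}\le Cl^{C_0}m_N$ for $1\le l<N$. Together with Proposition 1.7, this gives
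$$M^i_N\le\bar M^i(N)\le Cm_N.\tag{4.11}$$
Choose $\eta$ so small that the shifts of order $\log k$ in the two propositions cost at most $k^\epsilon$ in (4.10).

For dyadic $k\ge j_0$ let $\mathsf y_k=\sum_{k<j\le2k}\bar y_j$. By Proposition 4.3, $\mathsf y_k$ is bounded by a sum of at most $7k^{1/10}$ terms of two kinds.

- *Terms $Ck^\epsilon\phi_i(\cdot+l)$, with $l\in\{0,4\ell\}$.* By Proposition 4.4, convolution with such a term multiplies $\bar M^{i'}$ by at most $Ck^{3\epsilon-9/10}$ whenever $i'\ge i+g(i)$. By (4.1), the term itself is at most $Ck^{2\epsilon}\bar M^{i+g(i)}$.
- *The error $Ck^{-1}n^{-C_0-4}$.* By (4.10), convolution with it multiplies every $\bar M^{i'}$ by at most $C/k$. By Lemma 2.2(ii), it is itself at most $Ck^{-1}\bar M^0$.

If $j_0$ is large, it follows that
$$\mathsf y_k*\bar M^i\le k^{-3/4}\bar M^i\quad(i\ge4k),\qquad\mathsf y_{k_1}*\cdots*\mathsf y_{k_p}\le\big(\max_ak_a\big)\Big(\prod_ak_a^{-3/4}\Big)\bar M^0.$$
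For the second inequality, expand the product. In each term, bound the factor $\phi_i$ with the largest $i$ by $\bar M^{i+g(i)}$, and convolve with the other factors. If all factors are errors, start from any one of them.

We have $\prod_{k\text{ dyadic}}(1-k^{-3/4})^{-1}<\infty$. Expanding $\bar z_{2k}$ and using (4.10) and (4.11), we obtain
$$(\bar z_{2k}*\mathsf y_k*M^{4k})(N)\le C\Gamma^\theta k^{-3/4}m_N,\tag{4.12}$$
$$(\bar z_{2k}*\mathsf y_k*\mathsf y_{k'})(N)\le C\Gamma^\theta k^{-1/2}m_N\qquad(k/2\le k'\le8k).\tag{4.13}$$

*Step 3: irregular paths.* Let $N$ be large. Call a path of length $N$ and scale $j$ *regular* if $j\ge N^{1/5}$, the steps before its first step of scale $j$ have scale at most $j/8$, and the steps after it have scale at most $j^-$.

By Step 1, the paths of scale less than $N^{1/5}$ have $\theta$-th moment at most $C\Gamma^\theta e^{-cN^{1/5}}$ on $\mathcal E_N$.

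Every other irregular path has a step of some scale $j'$ such that no later step has larger scale, and the earlier part has a scale $j_1$ with $j_1^-<j'<8j_1$. To find it, take the longest step after the first one of scale $j$ if its scale exceeds $j^-$. Otherwise take the first step of scale $j$. In both cases $j_1\ge N^{1/5}/8$ and $N\le j'^6$.

Cutting at this step as in (4.8) gives the bound $C(\dot z_{j_1}*y_{j'})(N)+\Gamma^\theta j'^{\,C-\theta B}$. Sum over $j_1$ and $j'$, using (4.9), (4.13) and $m_N\ge cN^{-C_0}$. The total weight $W^{\rm irr}_N$ of the irregular paths satisfies
$$\mathbb E[(W_N^{\rm irr})^\theta;\mathcal E_N]\le C\Gamma^\theta N^{-1/10}m_N.\tag{4.14}$$

*Step 4: regular paths.* Call the part of a regular path before time $\tau$ its *prefix*. A regular path of scale $j$ stays in a fixed translate of $Q_{j+3}$. Take any class of prefixes of scale at least $k$, and let $X_t$ be the weight of those of length $t$. Let $W'$ be the weight of the regular paths with such a prefix. Condition on the environment up to time $t$, and use subadditivity, (2.3) and Lemma 2.1(i). This gives
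$$\mathbb E[\psi(W'/u);\mathcal E_N]\le Cu^{-\theta}\sum_t\mathbb E[X_t^\theta;\mathcal E_t]\,M^{4k}_{N-t}.\tag{4.15}$$
For prefixes of scale in $(k,2k]$, the right side is at most $C\Gamma^\theta k^{-3/4}m_Nu^{-\theta}$, by (4.9) and (4.12). For prefixes of scale at most $k$ and length at least $t_0$, it is at most $C_k\Gamma^\theta e^{-c_kt_0}m_Nu^{-\theta}$, by Lemma 4.2, (4.10) and (4.11).

*Step 5: conclusion.* Summing these bounds and (4.14),
$$\mathbb P(W_N\ge u)\le\Gamma^{-\theta}+C\Gamma^\theta m_Nu^{-\theta}.$$
Take $u=e^xm_N^{1/\theta}$ and $\Gamma=e^{x/2}$. This is the upper tail bound in Theorem 1.1. For bounded $N$ it follows from $b_N(\theta)\le1$. The variable $\log W_N-\mathbb E\log W_N$ has mean zero, so it is bounded in $L^1$, hence tight.

By tightness and (4.14), the polymer is regular with probability tending to one. By Step 4, the scale and the length of its prefix are tight. A regular path of scale $j$ satisfies $|S_\tau|\ge2^{j-2}$, and afterwards moves by at most $N2^{j^-}\le2^jN^{-3}$. This proves Theorem 1.3.

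It also follows that there are $t_0$, $\Gamma$ and $c$ with the following property for large $N$. With probability at least $1/2$, the event $\mathcal E_N$ holds and the regular paths with $\tau\le t_0$ have weight at least $cm_N^{1/\theta}$. By (4.15), $\sum_{t<t_0}M^0_{N-t}\ge cm_N$. Lemma 2.1(iv) gives $M^0_N\ge cm_N$, and Lemma 2.1(ii) is then the lower tail bound in Theorem 1.1. ∎

## 5. Proof of Theorem 1.4

Let $\mathsf m=m_N^{1/\theta}$ and $p=\lceil\log_2N\rceil$. For each $r\ge N^{1/6}$, tile the shell $[-2^{r+1},2^{r+1})^d\setminus[-2^r,2^r)^d$ by cells $Q=x_Q+Q_{r-p}$.

For $t<J$ let $a_t$ be the weight of the paths of length $t$ from $0$ that stay in $[-J,J]^d$. Let $L_{t,N}(Q)$ be the weight of the free paths in $Q$ on the times $t+1,\dots,N$. Put
$$X_Q=\frac{c_0\|x_Q\|^{-\sigma}}{\mathsf m}\sum_{t<J}a_tL_{t,N}(Q),\qquad\Sigma_1=\sum_QX_Q.$$
For an integer $\rho\ge2$, dilate each tile $Q$ by $\rho$, cut the result into $\rho^d$ translates of $Q$, and give each of them the coefficient $c_0\|\rho x_Q\|^{-\sigma}$. Call the corresponding sum $\Sigma_\rho$.

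We claim that for each fixed $\rho\ge1$,
$$\Sigma_\rho-W_N/\mathsf m\to0\quad\text{in probability}.\tag{5.1}$$
The sum $\mathsf m\Sigma_\rho$ counts distinct paths, each with its true weight times $1+o(1)$. By Section 4.4, we only need to discard the regular paths with $\tau\le J$ and prefix in $[-J,J]^d$ that leave the tile in which they land.

If such a path lands in shell $r$, it afterwards moves by at most $C2^rN^{-3}$. So from time $\tau$ on it lies in one of $CN^{2d-1}$ fixed translates of $Q_{r-2p}$, placed along the tile boundaries. We may assume $\max_ta_t\le J$, by Lemma 2.2(iii). By (2.4), the weight $W'$ of these paths satisfies
$$\mathbb E[\psi(W'/\mathsf m);\max_ta_t\le J]\le\frac{CJ}N\sum_{t<J}\Psi^0_{N-t}(\mathsf m)\le\frac{CJ^C}N.$$
The last step uses (4.10), (4.11) and the concavity bound $\Psi^0_n(u)\le\max(1,u^0_n/u)$. This proves (5.1).

Let $\mathcal F$ be generated by the environment in $[1,J]\times[-J,J]^d$. Given $\mathcal F$, the terms of each $\Sigma_\rho$ are independent. Put $\Phi_N(\mu)=-\log\mathbb E[e^{-\mu\Sigma_1}\mid\mathcal F]$. The same quantity for $\Sigma_\rho$ is exactly $\rho^d\Phi_N(\rho^{-\sigma}\mu)$.

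By Theorem 1.1 and (5.1), $\log\Phi_N(\mu)$ is tight for each $\mu>0$, and
$$\rho^d\Phi_N(\rho^{-\sigma}\mu)/\Phi_N(\mu)\to1\quad\text{in probability}.$$
Hence $\Phi_N(\mu)/\Phi_N(1)\to\mu^\theta$ whenever $\mu^{1/\sigma}$ is rational, and by monotonicity locally uniformly in $\mu$. With $\Theta_N=\Phi_N(1)^{1/\theta}$, the conditional Laplace transform of $\Sigma_1/\Theta_N$ converges to $e^{-\mu^\theta}$. This proves (i).

Each shell contains at least $cN^d$ congruent tiles with comparable coefficients. Therefore, for $\delta>0$,
$$\sum_Q\mathbb P(X_Q>\delta\mid\mathcal F)\le C_\delta\Phi_N(1),\qquad\max_Q\mathbb P(X_Q>\delta\mid\mathcal F)\le C_\delta N^{-d}\Phi_N(1).\tag{5.2}$$
So, conditionally on $\mathcal F$, the variables $X_Q/\Theta_N$ form a null array of independent nonnegative variables whose sum converges to $\mathcal S$. We apply the classical theorem on null arrays [10, Chapters 15 and 16], along subsequences on which the convergence above is almost sure. It says that the terms converge to a Poisson process of intensity proportional to $x^{-1-\theta}dx$, and that the terms below $\delta$ have negligible sum as $\delta\to0$.

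Let $\mathsf Q_1,\mathsf Q_2,\dots$ be the tiles in decreasing order of $X_Q$. Then $(X_{\mathsf Q_i}/\Sigma_1)_i\Rightarrow(\mathsf V_i)_i$. By (5.1), the paths counted in $\Sigma_1$ carry all but $o(1)$ of the polymer measure. This gives the convergence in (ii).

Finally, for fixed small $\epsilon$ and large $N$, at most $C(\epsilon N)^d$ tiles lie within distance $\epsilon|x_Q|$ of a tile $Q$. By (5.2), the conditional probability that two distinct tiles this close both have $X>\delta$ is at most $C_\delta\epsilon^d\Phi_N(1)^2$. This proves the last statement of (ii). ∎
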